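\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\newtheorem{thm}{Theorem}
\newtheorem{Lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\kk}{\mathfrak k}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fp}{\mathfrak p}
\newcommand{\wL}{\widetilde L}

\begin{document}

\title{Two-dimensional topological loops whose \\ multiplication group is a Lie group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Figula states that a Lie group which is the multiplication group of a connected $2$-dimensional topological proper loop must be elementary filiform. We show by two explicit examples that this is false as stated, and we give a short proof of a corrected theorem. We determine, up to coverings, all connected $2$-dimensional loops with a Lie multiplication group. For proper loops, the filiform conclusions hold on the universal covering exactly when this group is nilpotent. The proof does not use the Lie--Mostow classification of transitive actions on surfaces, nor any earlier classification of loops.
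\end{abstract}

\bigskip
\centerline{\bf Introduction}

\bigskip
\noindent
Since the work of Albert \cite{albert} and Bruck \cite{bruck}, a loop $L$ has been studied through its multiplication group $Mult(L)$, generated by the left and right translations, and through the stabilizer $Inn(L)$ of the identity in this group. Nagy and Strambach \cite{loops} developed this approach for topological loops. There one takes closures, and also considers the closed group $G(L)$ generated by the left translations alone.

The elementary filiform group $\mathbb F_{n+2}$ is the simply connected Lie group whose Lie algebra has a basis $e_1,\dots,e_{n+2}$ in which the only non-zero brackets are given by $[e_1,e_i]=(n+2-i)e_{i+1}$, $2\le i\le n+1$. The main result of Figula \cite[Theorem 1]{figula} is the following assertion.

\begin{quote}
(F) For a connected $2$-dimensional topological proper loop $L$, the group $Mult(L)$ is a Lie group exactly when $Mult(L)\cong\mathbb F_{n+2}$ and $G(L)\cong\mathbb F_{m+2}$ with $n\ge2$ and $1\le m\le n$. In that case $Inn(L)$ has the Lie algebra $\langle e_2,\dots,e_{n+1}\rangle$.
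\end{quote}

\noindent
The argument for (F) uses Mostow's list of transitive groups on surfaces \cite{mostow} and a series of structure and exclusion theorems from \cite{loops}.

{\it Assertion (F) is false, even for simply connected loops, so it cannot be proved as stated.} We give counterexamples and then prove a replacement under the same hypotheses.

Let $V$ be a finite-dimensional space of smooth real functions on $\R$ which is closed under differentiation. Then $V$ is invariant under shifts of the variable. It consists of {\it exponential polynomials}, that is, of linear combinations of the functions $x^k\exp(\mu x)\cos\nu x$ and $x^k\exp(\mu x)\sin\nu x$. Conversely, any finitely many exponential polynomials lie in such a space. We put
\begin{align*}
S(V)&=\{(x,y)\mapsto(x+s,\ y+p(x));\ s\in\R,\ p\in V\},\\
D(V)&=\{(x,y)\mapsto(x+s,\ cy+p(x));\ s\in\R,\ c>0,\ p\in V\}.
\end{align*}
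These are simply connected solvable Lie groups, closed in the homeomorphism group of $\R^2$. Let $P_n$ be the space of polynomials of degree at most $n$. The basis
\begin{equation}\label{basis}
e_1=\partial_x,\qquad e_i=x^{n+2-i}\partial_y\quad(2\le i\le n+2)
\end{equation}
shows that $S(P_n)\cong\mathbb F_{n+2}$ for $n\ge1$.

\begin{thm}\label{examples}
The multiplications
\begin{align*}
L_1:\quad (x,y)(x',y')&=(x+x',\ y+y'+(\exp x-1)x'),\\
L_2:\quad (x,y)(x',y')&=(x+x',\ (1+x'^2)y+y')
\end{align*}
define proper topological loops on $\R^2$ with
\[ Mult(L_1)=S(\langle 1,x,\exp x\rangle),\qquad Mult(L_2)=D(P_2). \]
These Lie groups are not nilpotent, and the second has trivial centre.
\end{thm}

We write $\wL$ for the universal covering loop of $L$.

\begin{thm}\label{main}
Let $L$ be a connected $2$-dimensional topological loop. Then $Mult(L)$ is a Lie group if and only if $\wL$ is isomorphic to $\R^2$ with a multiplication
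\begin{equation}\label{law}
(x,y)(x',y')=\big(x+x',\ \alpha(x')y+\beta(x)y'+f(x,x')\big),
\end{equation}
where $\alpha,\beta$ are positive exponential polynomials with $\alpha(0)=\beta(0)=1$, and $f$ is a finite sum of products $p(x)q(x')$ of exponential polynomials with $f(x,0)=f(0,x')=0$.

In this case the coordinates can be chosen so that, in addition, $Mult(\wL)$ equals $S(V)$ or $D(V)$ for some $V\ne0$.
\end{thm}

\begin{thm}\label{filiform}
For a connected $2$-dimensional topological proper loop $L$ the following conditions are equivalent.
\begin{itemize}
\item[(a)] $Mult(L)$ is a nilpotent Lie group.
\item[(b)] $\wL$ has a multiplication \eqref{law} with $\alpha=\beta=1$ and a polynomial $f$.
\item[(c)] $Mult(\wL)\cong\mathbb F_{n+2}$ and $G(\wL)\cong\mathbb F_{m+2}$ with $n\ge2$ and $1\le m\le n$, and $Inn(\wL)$ has the Lie algebra $\langle e_2,\dots,e_{n+1}\rangle$.
\end{itemize}
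Every such pair $(m,n)$ occurs. If the conditions hold and $L\neq\wL$, then $L$ is a cylinder, $Mult(L)$ and $G(L)$ are the quotients of the groups in (c) by an infinite cyclic central subgroup, and $Inn(L)\cong Inn(\wL)$.
\end{thm}

The examples locate two faulty steps in \cite{figula}. First, it is inferred there that if the span of a function $w$ and its derivatives contains the constants, then $w$ may be taken to be a power of $x$. The function $w=x+\exp x$, which belongs to $L_1$, refutes this. Second, the proof uses the statement, attributed to \cite[Theorem 28.1]{loops}, that a solvable Lie multiplication group of a simply connected $2$-dimensional proper loop has a $1$-dimensional centre. In the form quoted in \cite{figula}, this is refuted by $L_2$. Assertion (F) is also used in \cite{figula3,ameer}; we do not examine the consequences for those papers.

As in \cite{figula}, we look at the orbits of an abelian normal subgroup and treat the semisimple case separately. What removes the classifications is Lemma \ref{form}, which turns any invariant line field into a homomorphism $\wL\to\R$. It rests on Lemma \ref{units}, a special case of Rosenlicht's theorem on units on a product (see \cite{rosenlicht,jaffe}), for which we include a proof. The idea of splitting a quotient of partial derivatives into a product goes back to Saint-Robert's criterion in web geometry. The groups $S(V)$ and $D(V)$ are classical and occur in the list of Lie and Mostow.

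\bigskip
\centerline{\bf Preliminaries}

\bigskip
\noindent
A topological loop is here a manifold $L$ with a continuous multiplication and an identity $e$, such that the translations $\lambda_a:b\mapsto ab$ and $\rho_b:a\mapsto ab$ are bijective and both divisions are continuous. It is proper if it is not a group. This happens precisely when the left translations do not generate a sharply transitive group. Closures are taken in the homeomorphism group of $L$ with the compact-open topology. If $L$ is connected, so are $Mult(L)$ and $G(L)$. Lifting the three operations makes the universal covering space $\wL$ a topological loop \cite[IX.1]{hofmann}. By uniqueness of lifts, $\wL$ is associative if and only if $L$ is.

\begin{Lemma}\label{cover}
Let $L$ be a connected topological loop. The deck group $\Gamma$ of $\wL\to L$ is a discrete central subgroup of $Mult(\wL)$ contained in $G(\wL)$, and
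\[ Mult(L)\cong Mult(\wL)/\Gamma,\qquad G(L)\cong G(\wL)/\Gamma. \]
In particular, $Mult(L)$ is a Lie group if and only if $Mult(\wL)$ is.
\end{Lemma}

\begin{proof}
For $\gamma\in\Gamma$, uniqueness of lifts gives $\gamma(ab)=\gamma(a)b=a\gamma(b)$. So $\gamma=\lambda_{\gamma(e)}$, and $\gamma$ commutes with all translations. Hence $Mult(\wL)$ acts on $L$ with kernel $\Gamma$, and its translations induce those of $L$.

Suppose that the maps induced by $g_k\in Mult(\wL)$ converge to a homeomorphism of $L$, and let $g$ be a lift of the limit. After multiplying the $g_k$ by elements of $\Gamma$ we have $g_k(e)\to g(e)$. Then $g_k\to g$ uniformly on compact connected sets, again by uniqueness of lifts. Thus $Mult(\wL)/\Gamma$ is embedded as a closed group of homeomorphisms of $L$, which must be $Mult(L)$. The same argument applies to $G(L)$.
\end{proof}

\begin{Lemma}\label{units}
Let $M$ be a connected analytic manifold and $e\in M$. Let $\varphi$ be a real analytic function on $M\times M$ without zeros such that $\varphi(e,\cdot)=1$. If each of the families $\{\varphi(a,\cdot)\}_{a\in M}$ and $\{1/\varphi(\cdot,b)\}_{b\in M}$ spans a finite-dimensional space, then $\varphi(a,b)$ does not depend on $b$.
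\end{Lemma}

\begin{proof}
Row rank equals column rank, so the functions $1/\varphi(a,\cdot)$ also span a finite-dimensional space. Let $U$ be the complex span of all $\varphi(a,\cdot)$ and $1/\varphi(a,\cdot)$. Choose norms on $U$ and on the span of $U\cdot U$. A product of non-zero analytic functions on $M$ is non-zero. By compactness of the unit sphere of $U$ we therefore have $\|u\|\,\|v\|\le C\|uv\|$ for some constant $C$. Consider the complex affine algebraic set
\[ \Sigma=\{(u,v)\in U\times U;\ uv=1,\ u(e)=v(e)=1\}. \]
On $\Sigma$ the norms $\|u\|$ and $\|v\|$ are bounded away from $0$, and hence also bounded above. A bounded complex affine algebraic set is finite. So the continuous map
\[ M\to\Sigma,\qquad a\mapsto\big(\varphi(a,\cdot)/\varphi(a,e),\ \varphi(a,e)/\varphi(a,\cdot)\big) \]
is constant. Its value at $e$ is $(1,1)$.
\end{proof}

Besides basic Lie theory we need two standard facts (see \cite[Chapters II and VIII]{helgason}). A connected Lie group with a compact semisimple Lie algebra is compact. If $\fc\oplus\fp$ is a Cartan decomposition of a non-compact simple real Lie algebra, then the compact subalgebra $\fc$ acts on $\fp$ faithfully and irreducibly by skew-symmetric maps.

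\bigskip
\centerline{\bf Proofs}

\bigskip
\noindent
{\bf Proof of Theorem \ref{examples}}
\begin{proof}
Both multiplications have the identity $(0,0)$, and both divisions are clearly defined and continuous. In $L_1$ we have
\begin{align*}
\lambda_{(a,b)}(x,y)&=(x+a,\ y+b+(\exp a-1)x),\\
\rho_{(a,b)}(x,y)&=(x+a,\ y+b+a(\exp x-1)).
\end{align*}
These maps lie in $S(\langle1,x,\exp x\rangle)$. The maps $\lambda_{(0,b)}$ and
\[ \lambda_{(a,0)}\lambda_{(-a,0)}:(x,y)\mapsto(x,\ y+2(\cosh a-1)x-a(\exp a-1)) \]
generate all maps $(x,y+p(x))$ with $p\in P_1$. Hence the left translations generate $S(P_1)$. Adjoining the $\rho_{(a,0)}$ gives all of $S(\langle1,x,\exp x\rangle)$. This group is not nilpotent, because $[\partial_x,\exp(x)\partial_y]=\exp(x)\partial_y$.

In $L_2$ we have
\[ \lambda_{(a,b)}(x,y)=(x+a,\ y+b(1+x^2)),\qquad \rho_{(a,b)}(x,y)=(x+a,\ (1+a^2)y+b). \]
These maps lie in $D(P_2)$. The shifts of $1+x^2$ span $P_2$, so the left translations generate $S(P_2)$. Adjoining $\rho_{(a,0)}\lambda_{(-a,0)}:(x,y)\mapsto(x,(1+a^2)y)$ gives all of $D(P_2)$. A central element commutes with all shifts of the plane, so it is a shift $(x+s,y+t)$. Commuting with $(x,y+x)$ forces $s=0$, and commuting with $(x,2y)$ forces $t=0$.

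Both loops are proper, since $S(P_1)$ and $S(P_2)$ are not sharply transitive. In both cases the abstractly generated group is already closed.
\end{proof}

\medskip
\noindent
In the next three lemmas $L$ is a connected simply connected $2$-dimensional topological loop, and $K=Mult(L)$ is a Lie group. We give $L=K/Inn(L)$ its natural analytic structure. We regard the Lie algebra $\kk$ of $K$ as an algebra of complete analytic vector fields on $L$.

\begin{Lemma}\label{fields}
The maps $a\mapsto\lambda_a$ and $b\mapsto\rho_b$ from $L$ to $K$ are analytic. Put
\[ F(a,b)=(d\lambda_a)_b^{-1}\circ(d\rho_b)_a:\ T_aL\to T_bL. \]
For $v\in T_aL$ the vector field $X_v:b\mapsto F(a,b)v$ belongs to $\kk$, and it is the left logarithmic derivative of $a\mapsto\lambda_a$ in the direction $v$. For $w\in T_bL$ the vector field $a\mapsto F(a,b)^{-1}w$ belongs to $\kk$.
\end{Lemma}

\begin{proof}
Choose points $b_1,\dots,b_r$ such that no non-zero field of $\kk$ vanishes at all of them. Then $g\mapsto(g(b_1),\dots,g(b_r))$ is an analytic immersion $K\to L^r$. Its composite with the continuous map $a\mapsto\lambda_a$ is the analytic map $a\mapsto(\rho_{b_1}(a),\dots,\rho_{b_r}(a))$. Hence $a\mapsto\lambda_a$ is analytic.

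Let $a(t)$ be a curve with $a(0)=a$ and $a'(0)=v$. The tangent of $\lambda_a^{-1}\lambda_{a(t)}$ at $t=0$ is an element of $\kk$. Its value at $b$ is the tangent of $\lambda_a^{-1}\rho_b(a(t))$, which is $F(a,b)v$. Exchanging left and right gives the other statements.
\end{proof}

\begin{Lemma}\label{form}
Let $E$ be a $K$-invariant line field on $L$. Then there is an analytic homomorphism $x:L\to\R$ such that $\ker dx=E$ and $dx$ is $K$-invariant. In particular $[\kk,\kk]\ne\kk$.
\end{Lemma}

\begin{proof}
Choose a covector $\theta_e$ with kernel $E_e$ and put $\theta_b=\theta_e\circ(d\rho_b)_e^{-1}$. This defines an analytic $1$-form $\theta$ with kernel $E$. As $F(a,b)$ carries $E_a$ to $E_b$, we have
\[ \theta_b\circ F(a,b)=\varphi(a,b)\,\theta_a \]
for an analytic function $\varphi$ without zeros, and $\varphi(e,\cdot)=1$. By Lemma \ref{fields}, all functions $\varphi(a,\cdot)$ and $1/\varphi(\cdot,b)$ lie in the finite-dimensional space $\{\theta(X);\ X\in\kk\}$. Lemma \ref{units} now shows that every function $\theta(X_v)$ is constant.

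Choose $X=X_v$ with $\theta(X)=1$. The flow of $X$ preserves $X$ and $\ker\theta$, so it preserves $\theta$. Cartan's formula $\mathcal L_X\theta=i_Xd\theta+d(\theta(X))$ gives $i_Xd\theta=0$. Since $X$ has no zeros and $\dim L=2$, it follows that $d\theta=0$. The same formula now gives $\mathcal L_{X_v}\theta=0$ for every $v$. Thus the logarithmic derivative of $a\mapsto\lambda_a$ takes its values in the Lie algebra of the stabilizer of $\theta$. As $\lambda_e=1$ and $L$ is connected, every $\lambda_a$ preserves $\theta$.

Since $L$ is simply connected, $\theta=dx$ for a function $x$ with $x(e)=0$. The difference $x(ab)-x(b)$ does not depend on $b$, so it equals $x(a)$. Hence $x$ is a homomorphism, and all translations, and with them all elements of $K$, preserve $dx$. Consequently $Z\mapsto dx(Z)$ is a non-zero Lie algebra homomorphism $\kk\to\R$.
\end{proof}

For a non-zero ideal $\fa$ of $\kk$, the spaces $\{Z(b);\ Z\in\fa\}$ form a $K$-invariant distribution on $L$. We call its dimension, $1$ or $2$, the {\it rank} of $\fa$. If the rank is $2$, the connected subgroup belonging to $\fa$ has only open orbits and is therefore transitive.

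\begin{Lemma}\label{ideal}
The Lie algebra $\kk$ has an abelian ideal of rank $1$.
\end{Lemma}

\begin{proof}
Suppose first that $\kk$ is semisimple. By Lemma \ref{form} there is no invariant line field, so every simple ideal has rank $2$. A field commuting with such an ideal is determined by its value at $e$. A second simple ideal would thus have dimension at most $2$, which is impossible. Hence $\kk$ is simple. Let $\kk=\fc\oplus\fp$ be a Cartan decomposition, with $\fp=0$ if $\kk$ is compact.

If $\fc$ is not abelian, then $[\fc,\fc]$ belongs to a non-trivial compact connected semisimple subgroup of $K$. Such a group cannot act transitively on a circle, since it would act by rotations. So it has a $2$-dimensional orbit, which is open and compact. Then $L$ is a sphere. This is impossible, because $X_v$ has no zeros for $v\ne0$.

If $\fc$ is abelian, its irreducible action on $\fp$ forces $\dim\fp\le2$, and faithfulness gives $\dim\fc\le1$. So $\kk\cong\mathfrak{sl}_2(\R)$. The group $Inn(L)$ is $1$-dimensional, and it is connected because $L$ is simply connected. It fixes no line in $T_eL$, so its generator is elliptic. Hence $L$ is the hyperbolic plane and $K$ consists of isometries. For all $a,b$ we get
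\[ \mathrm{dist}(\lambda_a(b),b)=\mathrm{dist}(\rho_b(a),\rho_b(e))=\mathrm{dist}(a,e). \]
An isometry of bounded displacement fixes the circle at infinity pointwise and is therefore the identity. So $\lambda_a=1$ for all $a$, a contradiction.

Thus $\kk$ is not semisimple, and it has a non-zero abelian ideal. Assume that this ideal has rank $2$. The corresponding abelian normal subgroup is transitive, hence sharply transitive. It identifies $L$ with $\R^2$ so that $e=0$, the ideal consists of the constant fields, and $K$ acts by affine maps. The multiplication is then affine in each variable, so
\[ ab=a+b+B(a,b) \]
with $B$ bilinear. The linear part $I+tB(a,\cdot)$ of $\lambda_{ta}$ is invertible for all real $t$. Hence $B(a,\cdot)$ has no non-zero real eigenvalue. The symmetric matrices form a hyperplane in the space of $2\times2$ matrices, so $B(a_0,\cdot)$ is symmetric for some $a_0\ne0$. Therefore $B(a_0,\cdot)=0$. In the same way $B(\cdot,b_0)=0$ for some $b_0\ne0$. It follows that the values of $B$ lie in one line $\ell$ through $0$. The linear parts of all translations preserve $\ell$. So the constant fields with values in $\ell$ form an abelian ideal of rank $1$.
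\end{proof}

\noindent
{\bf Proof of Theorem \ref{main}}
\begin{proof}
By Lemma \ref{cover} we may assume that $L=\wL$. A multiplication \eqref{law} defines a topological loop. Its translations lie in $D(V)$ as soon as $V$ contains $\alpha$, $\beta$ and the factors occurring in $f$. Then $Mult(L)$ is a closed subgroup of $D(V)$, hence a Lie group.

Conversely, let $K=Mult(L)$ be a Lie group. Take an abelian ideal $\fa$ of rank $1$ from Lemma \ref{ideal}, and let $x:L\to\R$ be the homomorphism which Lemma \ref{form} attaches to its line field.

\medskip
\noindent
{\it Coordinates.} Choose $X\in\kk$ with $dx(X)=1$ and $Y\in\fa$ with $Y(e)\ne0$. The flow of $X$ identifies $L$ with $\R\times N$, where $N=x^{-1}(0)$. So $N$ is connected and simply connected, that is, a line. The abelian group belonging to $\fa$ acts on $N$ with open orbits, hence transitively, and it preserves $Y$. Thus $Y$ has no zeros on $N$, and
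\[ (x,y)\mapsto\exp(xX)\exp(yY)(e) \]
is a global coordinate system. In it $X=\partial_x$, and $Y=\partial_y$ along $N$. Every field of $\fa$ commutes with $Y$, so along $N$ it is a constant multiple of $\partial_y$. Since the flow of $\partial_x$ preserves $\fa$, the same holds along every vertical line. Hence $\fa=W\partial_y$, where $W$ is a finite-dimensional space of functions of $x$ without a common zero.

\medskip
\noindent
{\it The group.} Up to a constant multiple of $\partial_x$, a field of $\kk$ has the form $\zeta(x,y)\partial_y$. For $\eta\in W$ we have
\[ [\eta\partial_y,\zeta\partial_y]=\eta\zeta_y\,\partial_y\in\fa. \]
So $\zeta_y$ depends only on $x$, and multiplication by $\zeta_y$ is an endomorphism of $W$. Evaluation at any point $t$ is an eigenvector of the transposed map, with eigenvalue $\zeta_y(t)$. Thus $\zeta_y$ takes only finitely many values, and it is constant.

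The space $V=\{p(x);\ p\,\partial_y\in\kk\}$ contains $W$ and is closed under differentiation. We have shown that either $\kk=\R\partial_x+V\partial_y$, or $\kk$ is spanned by this algebra and one field $(y+q(x))\partial_y$. In the second case we may assume $q(0)=0$ by subtracting a multiple of $Y$. Bracketing with $\partial_x$ gives $q'\in V$. Taking $y+q(x)$ as the new second coordinate then gives $\kk=\R\partial_x+V\partial_y+\R y\partial_y$. As $K$ is connected, $K=S(V)$ or $K=D(V)$.

\medskip
\noindent
{\it The loop.} Write $(x,y)(x',y')=(x+x',z)$. All translations lie in $D(V)$, so $z$ is affine in $y$ and affine in $y'$. Moreover $\partial z/\partial y$ is positive and independent of $(x,y)$. Being positive and affine in $y'$, it is also independent of $y'$. So it is a function $\alpha(x')$. Likewise $\partial z/\partial y'$ is a positive function $\beta(x)$, and $z$ has the form \eqref{law}.

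The condition $\lambda_{(x,y)}\in D(V)$ says that $y\alpha+f(x,\cdot)\in V$. Hence $\alpha$ and all $f(x,\cdot)$ lie in $V$. By symmetry, so do $\beta$ and all $f(\cdot,x')$. Choose a basis $p_i$ of $V$ and points $t_j$ with $p_i(t_j)=\delta_{ij}$. Then $f(x,x')=\sum_i f(x,t_i)p_i(x')$, as required. The conditions at $0$ express that $(0,0)$ is the identity.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{filiform}}
\begin{proof}
If (b) holds, all translations of $\wL$ lie in some $S(P_n)$. By Lemma \ref{cover}, each of (b) and (c) therefore implies (a).

Assume (a). Then $Mult(\wL)$ is nilpotent by Lemma \ref{cover}, and it equals $S(V)$ or $D(V)$ by Theorem \ref{main}. The relation $[p\,\partial_y,y\partial_y]=p\,\partial_y$ excludes $D(V)$, so $\alpha=\beta=1$. Differentiation is nilpotent on $V$, so $V=P_n$ for some $n$. As $f(x,\cdot)$ and $f(\cdot,x')$ lie in $P_n$, we obtain (b). If $n\le1$, then $f=cxx'$ for a constant $c$, and \eqref{law} is associative. Hence $n\ge2$. The stabilizer of $(0,0)$ in $S(P_n)$ has the Lie algebra $\langle x^n\partial_y,\dots,x\partial_y\rangle$, which is $\langle e_2,\dots,e_{n+1}\rangle$ by \eqref{basis}.

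The group $G(\wL)$ is a connected transitive subgroup of the simply connected nilpotent group $S(P_n)$, so it is simply connected. Its Lie algebra $\mathfrak g$ contains a field $\partial_x+q(x)\partial_y$. The non-zero space $\mathfrak g\cap P_n\partial_y$ is therefore closed under differentiation and equals $P_m\partial_y$ for some $m\le n$. If $m=0$, then $G(\wL)$ is $2$-dimensional and transitive on $\R^2$, hence sharply transitive, and $\wL$ is a group. So $m\ge1$ and $G(\wL)\cong\mathbb F_{m+2}$. This proves (c).

The centre of $S(P_n)$ consists of the maps $(x,y+t)$. Hence the deck group is trivial or infinite cyclic, and the statements about $L\ne\wL$ follow from Lemma \ref{cover}.

Finally, let $n\ge2$ and $1\le m\le n$, and take $\alpha=\beta=1$ and $f=x^nx'^m$. The curve $\lambda_{(a,0)}:(x,y)\mapsto(x+a,y+a^nx^m)$ has the tangent $\partial_x$ at $a=0$. So $G(L)$ contains all maps $(x+a,y)$ and $(x,y+a^nx^m)$, and therefore $G(L)=S(P_m)$. In particular $L$ is proper. Adjoining $\rho_{(a,0)}:(x,y)\mapsto(x+a,y+a^mx^n)$ gives $Mult(L)=S(P_n)$.
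\end{proof}

\end{document}
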